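\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\info}{\imath}
\allowdisplaybreaks

\begin{document}
\title{Every Network Coherence Time Matters --\\ A Tight Odd Cycle Bound and the Divisibility Order for Interference Networks with Finite Precision CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davoodi and Jafar showed that an odd cycle in the reduced graph of a partially connected interference network rules out $1/2$ degrees of freedom (DoF) per user when the network coherence time is $T=1$. We find the optimal form of their bound for every coherence time. If $T$ is odd, the symmetric DoF are at most $\frac12\big(1-\frac{1}{T\Lambda}\big)$, where $\Lambda$ is a weighted length of the cycle. The bound holds for arbitrary codes and every bounded density fading law, and it is attained for all cycle parameters and all odd $T$. If $T$ is even, the cycle costs nothing. A longer coherence time can therefore be strictly worse. More generally, for independent and identically distributed links, coherence time $T$ is at least as good as $T'$ in every network if and only if $T'$ divides $T$. Both converses follow from a sharp sum-set inequality for block fading.
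\end{abstract}

\section{Introduction}
Suppose that all links of a wireless network fade together, in blocks of $T$ channel uses. Suppose also that the channel state information at the receivers (CSIR) is perfect, while the information at the transmitters (CSIT) has finite precision. Nothing then has to be learned or fed back within a block. We ask how the degrees of freedom (DoF) depend on $T$.

The natural setting is topological interference management. Jafar \cite{TIM} showed that two channel uses with the same coefficients suffice for $1/2$ DoF per user in any network without internal conflicts. Naderializadeh and Avestimehr \cite{NA} studied $T=1$. For that case Gou et al.\ \cite{Gou} gave a sufficient condition for $1/2$ DoF per user, and Naderializadeh, El Gamal and Avestimehr \cite{NEA} gave the exact condition for linear schemes. Yi et al.\ \cite{Yi} showed that $T$ is irrelevant for chordal bipartite topologies. The closest work is by Davoodi and Jafar \cite{DJ}. Using aligned image sets \cite{AIS}, they derived an outer bound for $T=1$ from an odd cycle in the reduced graph, and so separated $T=1$ from $T=2$. Their argument needs a fresh coefficient in every channel use. It does not say whether any two coherence times larger than one differ.

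We show that any two coherence times differ. The odd cycle bound extends to all odd $T$, with the gap to $1/2$ divided by $T$, and the resulting bound is tight. For example, the two networks of \cite{NA} that were solved for $T=1$ in \cite{DJ} have symmetric DoF
\[
\tfrac49,\ \tfrac12,\ \tfrac{13}{27},\ \tfrac12,\ \tfrac{22}{45},\ \tfrac12,\ \ldots\qquad\mbox{for } T=1,2,3,4,5,6,\ldots
\]
Our tight examples also show that the constant stated in \cite{DJ} needs a correction for some cycles. Finally, parity is only the first case of a general rule: coherence times are ordered by divisibility.

The main difficulty is that a nonlinear code can occupy a fractional number of dimensions in a block. It is thus not clear why a block of odd length should be hard to share equally. The obstruction comes from the geometry of unions of lines and planes. Our Lemma \ref{lem:core} is an entropy counterpart of the theorems of Zahl \cite{Zahl} for lines and Gan \cite{Gan} for planes; see R.~Oberlin \cite{Oberlin} for finite fields. Zahl and Gan use multilinear Kakeya and Brascamp--Lieb inequalities. We give a direct proof of the form that we need, by applying the aligned image sets argument to one random coordinate at a time. Earlier sum-set inequalities from aligned image sets, for $T=1$, appear in \cite{Sumset}.

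\section{Definitions}\label{sec:def}
Write $[K]=\{1,\ldots,K\}$. Let $\mathcal M_k\subseteq[K]\setminus\{k\}$ be the set of interferers heard by Receiver $k$. We identify message $W_k$ with its index. The first two definitions follow \cite{TIM,DJ}.

\begin{definition}[Alignments, Conflicts and the Reduced Graph]
Distinct messages $i,j$ are joined by an \emph{alignment edge} if $i,j\in\mathcal M_r$ for some $r$, which we call a \emph{witness} of the edge. They are joined by a \emph{conflict edge} if $i\in\mathcal M_j$ or $j\in\mathcal M_i$. The components formed by the alignment edges are the \emph{alignment sets}. A conflict edge inside an alignment set is an \emph{internal conflict}. The \emph{reduced graph} $\mathbb G_r$ has a vertex for each alignment set with at least two messages. Two vertices are adjacent if a conflict edge runs between their sets.
\end{definition}

\begin{definition}[Completed Cycle]
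Let $\mathcal A_1,\ldots,\mathcal A_m$ be a cycle of $\mathbb G_r$. Choose a conflict edge between each two consecutive sets. Two chosen edges end in $\mathcal A_i$; join their endpoints there by a path of $l_i'\ge0$ alignment edges. The result is a \emph{completed cycle}. Its parameters are $m$, $m_2=|\{i:l'_i=0\}|$ and $l_\Sigma=m_2+\sum_il_i'$.
\end{definition}

\begin{definition}[Odd Walk and its Weight $\Lambda$]
An \emph{odd walk} consists of an odd number $m$ of \emph{legs} $(k_{i,0},\ldots,k_{i,\ell_i})$, $i\in[m]$, with $\ell_i\ge1$. Messages $k_{i,j-1}$ and $k_{i,j}$ are joined by an alignment edge with witness $r_{i,j}$. Messages $k_{i,\ell_i}$ and $k_{i+1,0}$ are joined by a conflict edge, where $i$ is read modulo $m$. Repetitions are allowed. The \emph{weight} of the walk is $\Lambda=m+2\sum_i\ell_i$.
\end{definition}

An internal conflict gives an odd walk with $m=1$. A completed cycle with odd $m$ also gives one: replace each path of length zero by a step to an alignment neighbor and back. This walk has weight
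\begin{equation}\label{eq:weight}
\Lambda=m+2l_\Sigma+2m_2 .
\end{equation}

\begin{definition}[Bounded Density Coefficients \cite{DJ}]
A family $\G$ of real random variables has \emph{bounded density} if there are constants $\Delta_1,\Delta_2,f_{\max}$ with the following properties. Every member satisfies $0<\Delta_1\le|g|\le\Delta_2$. Any $s$ members, conditioned on any finite set of other members, have a joint density bounded by $f_{\max}^s$.
\end{definition}

Logarithms are in base $2$, and $\lfloor\cdot\rfloor$ acts on vectors entry by entry.

\section{System Model}
\subsection{The Channel}
Time is divided into blocks of $T$ channel uses. In block $b$, Receiver $k$ observes
\begin{equation}
Y_k[b]=\sqrt P\sum_{l\in\mathcal M_k\cup\{k\}}G_{kl}[b]X_l[b]+Z_k[b]\ \in\mathbb R^T .
\end{equation}
The $G_{kl}[b]$ are scalars, the noise is white Gaussian with unit variance, and each input has average power at most one per channel use. The messages are independent, and Transmitter $k$ knows only $W_k$.

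\subsection{Finite Precision CSIT}
The $G_{kl}[b]$ are distinct members of a bounded density family $\G$. Receivers know their values. Transmitters know only their joint law, which may already be conditioned on finite precision estimates. The coefficients may be correlated across links and across blocks. For $T=1$ this is the model of \cite{DJ}.

We say that the links are \emph{equivalent} if the sequences $(G_{kl}[b])_{b\ge1}$ are independent and identically distributed over the pairs $(k,l)$. This is assumed only where stated.

\subsection{DoF}
Rates $R_k$ are measured per channel use. They are achievable if there are codes over $n$ blocks whose error probability vanishes as $n\to\infty$. The DoF region $\mathcal D_T$ consists of the limits $d_k=\lim_{P\to\infty}R_k(P)/(\frac12\log P)$ of achievable rates. The symmetric DoF are $\alpha_T=\sup\{\alpha:(\alpha,\ldots,\alpha)\in\mathcal D_T\}$.

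The law of $\G$ stays fixed when $T$ varies. Running one code on the first $T_1$ symbols of each block, and another on the remaining $T_2$, gives
\begin{equation}\label{eq:split}
(T_1+T_2)\,\mathcal D_{T_1+T_2}\supseteq T_1\mathcal D_{T_1}+T_2\mathcal D_{T_2}.
\end{equation}

\section{Results: Every Coherence Time Matters}
\begin{theorem}\label{thm:main}
Let the coherence time $T$ be odd. For every odd walk of weight $\Lambda$, all points of $\mathcal D_T$ satisfy
\begin{equation}\label{eq:region}
\sum_{i=1}^m\Big(\sum_{j=0}^{\ell_i}d_{k_{i,j}}+\sum_{j=1}^{\ell_i}d_{r_{i,j}}\Big)\le\frac\Lambda2-\frac1{2T}.
\end{equation}
In particular, if $\mathbb G_r$ has an odd cycle, then for every completion of that cycle
\begin{equation}\label{eq:main}
\alpha_T\le\frac12\left(1-\frac1{T\,(m+2l_\Sigma+2m_2)}\right).
\end{equation}
\end{theorem}

The left side of (\ref{eq:region}) has $\Lambda$ terms, so (\ref{eq:main}) follows from (\ref{eq:region}) and (\ref{eq:weight}). The next theorem, proved in Appendix \ref{app:tight}, shows that no better bound in terms of these parameters exists.

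\begin{theorem}\label{thm:tight}
For every odd $m\ge3$ and all integers $l_1',\ldots,l_m'\ge0$, there is a network with a completed cycle of these path lengths for which (\ref{eq:main}) is an equality for every odd $T$, and $\alpha_T=1/2$ for every even $T$.
\end{theorem}

Theorem 1 of \cite{DJ} states the bound $\alpha_1\le\frac12\big(1-\frac1{m+2l_\Sigma}\big)$. When $m_2=0$, this is the case $T=1$ of (\ref{eq:main}). When $m_2>0$, Theorem \ref{thm:tight} shows that it does not hold in general. For instance, $m=m_2=l_\Sigma=3$ gives a nine user network with $\alpha_1=7/15>4/9$. The proof in \cite{DJ} adds the entropies of the conflict terms as if they were independent, but for $m_2>0$ one codeword occurs in two of them. The two corollaries of \cite{DJ} remain true.\footnote{We refer to the arXiv text of \cite{DJ}. The constant (\ref{eq:weight}) may appear, for $T=1$, in an earlier version that we have not been able to consult. We claim no priority for the inequality (\ref{eq:main}) at $T=1$.}

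We can now decide, for every $T$, which networks achieve $1/2$ DoF per user. Consider two conditions.
\begin{enumerate}
\item[C1.] The network has no internal conflict.
\item[C2.] The reduced graph is bipartite.
\end{enumerate}

\begin{corollary}\label{cor:half}
For odd $T$, $\alpha_T\ge1/2$ if and only if C1 and C2 hold. For even $T$, C1 is sufficient, and it is also necessary when the links are equivalent.
\end{corollary}
\begin{proof}
If C1 or C2 fails, there is an odd walk, so $\alpha_T<1/2$ for odd $T$. If both hold, then $\alpha_1\ge1/2$ by \cite[Theorem 1]{Gou}, and (\ref{eq:split}) extends this to all $T$.

The even case is due to \cite{TIM}. Give the alignment sets pairwise independent vectors in $\mathbb R^2$, and let each user send one symbol along the vector of its set. Under C1, all interference at a receiver lies along one vector, which differs from the desired one. So $\alpha_2\ge1/2$, and (\ref{eq:split}) covers all even $T$. The necessity argument is recalled in Section \ref{sec:div}.
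\end{proof}

\begin{corollary}\label{cor:gap}
Suppose that C1 holds and that the network has an odd walk of weight $\Lambda$. Then $\alpha_T=1/2$ for even $T$, while for odd $T$
\begin{equation}\label{eq:gap}
\frac1{2T\Lambda}\le\frac12-\alpha_T\le\frac1T\Big(\frac12-\alpha_1\Big).
\end{equation}
In particular, both networks in Figure 16 of \cite{NA} have $\alpha_T=\frac12-\frac1{18T}$ for every odd $T$.
\end{corollary}
\begin{proof}
A conflict edge forces $\alpha_T\le1/2$, by (\ref{eq:conf}) below, so the even case follows from Corollary \ref{cor:half}. The left inequality is Theorem \ref{thm:main}. The right one is (\ref{eq:split}) for the splitting $T=(T-1)+1$. The two networks satisfy C1, have $m=l_\Sigma=3$ and $m_2=0$, and achieve $4/9$ at $T=1$ \cite{NA,Gou,DJ}. For them the two sides of (\ref{eq:gap}) agree.
\end{proof}

So under block fading, $T\ge2$ does not guarantee $1/2$ DoF per user in these networks, and no other lower bound on $T$ does. The next theorem replaces the modulus $2$ by an arbitrary integer.

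\begin{theorem}\label{thm:div}
For each $q\ge2$ there is a network $\mathcal N_q$ with $(q+1)(2q-1)$ users such that, for equivalent links and every $T\ge1$,
\begin{equation}\label{eq:sum}
\max_{d\in\mathcal D_T}\sum_kd_k=2q+1-\frac{\lceil T/q\rceil}{T}.
\end{equation}
Moreover, $\alpha_T=1/q$ if $q$ divides $T$, and $\alpha_T<1/q$ otherwise.
\end{theorem}

\begin{corollary}\label{cor:div}
For equivalent links, the following statements are equivalent: (i) $T'$ divides $T$; (ii) $\mathcal D_{T'}\subseteq\mathcal D_T$ in every network; (iii) $\alpha_{T'}\le\alpha_T$ in every network.
\end{corollary}
\begin{proof}
By (\ref{eq:split}), (i) implies (ii), which implies (iii). If (i) fails, then $\mathcal N_{T'}$ violates (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
As in \cite{DJ}, we estimate a difference of two entropies from both sides. Let $L=\lceil\frac12\log P\rceil$, and take a reliable code over $n$ blocks with $n$ large. Variables without a block index include all $n$ blocks. Constants in $O(\cdot)$ do not depend on $n$, $P$ or the code.

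\subsection{Deterministic Bounds}
We first quantize the inputs, following \cite{AIS}. Write $\lfloor\sqrt PX_l\rfloor=2^LQ_l+\bar X_l$, where $Q_l$ is integer valued and the entries of $\bar X_l$ lie in $\{0,\ldots,2^L-1\}$. The $\bar X_l$ are independent of one another and of $\G$. For $S\subseteq\mathcal M_k\cup\{k\}$, define
\[
h_k(S)=H\Big(\Big\lfloor\sum_{l\in S}G_{kl}\bar X_l\Big\rfloor\ \Big|\ \G\Big)\le nTL+O(n).
\]
We claim that
\begin{equation}\label{eq:fano}
nTR_k\le h_k(S\cup\{k\})-h_k(S)+O(n)\qquad\mbox{for all }S\subseteq\mathcal M_k .
\end{equation}
Let $\bar Y_k=\lfloor\sum_lG_{kl}\bar X_l\rfloor$, with the sum over $\mathcal M_k\cup\{k\}$. Then $Y_k=\bar Y_k+2^L\sum_lG_{kl}Q_l+E+Z_k$, where $E$ has bounded entries. The entries of $Q_l$ are integers with bounded average second moment, so $H(Q_l)=O(n)$. Also $h(E+Z_k)-h(Z_k)\le O(n)$, where $h$ is differential entropy. Give the receiver $\bar Y_k$, all the $Q_l$, and $E+Z_k$. Fano's inequality then yields $nTR_k\le I(\bar X_k;\bar Y_k|\G)+O(n)$. Conditioning on the independent inputs outside $S\cup\{k\}$ can only increase this mutual information, and proves (\ref{eq:fano}).

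Since $|G_{kj}|\ge\Delta_1$, we have $h_k(\{j\})=H(\bar X_j)+O(n)$. Taking $S=\emptyset$, $\{j\}$ and $\{i,j\}$ in (\ref{eq:fano}) gives
\begin{align}
H(\bar X_k)&\ge nTR_k-O(n),\label{eq:single}\\
h_k(\{k,j\})&\ge nT(R_k+R_j)-O(n)&&\mbox{if }j\in\mathcal M_k,\label{eq:conf}\\
h_r(\{i,j\})&\le nT(L-R_r)+O(n)&&\mbox{if }i,j\in\mathcal M_r.\label{eq:align}
\end{align}

\subsection{Alignments $Z_\checkmark$ and Conflicts $Z_\times$}
For each position $(i,j)$ of the walk, let $U_{i,j}$ be a copy of $\bar X_{k_{i,j}}$. For each step of the walk, along an edge of either kind, take a separate copy of $\G$. All these copies are independent, even when a message or an edge is repeated. Let $\G^*$ be the collection of all the channel copies.

For the $j$th edge of leg $i$, let $\beta_{i,j}$ and $\beta'_{i,j}$ be the coefficients from Transmitters $k_{i,j-1}$ and $k_{i,j}$ to Receiver $r_{i,j}$, in the copy assigned to that edge. Block by block, set
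\[
c_{i,1}=\beta'_{i,1},\qquad c_{i,j}=-c_{i,j-1}\beta'_{i,j}/\beta_{i,j}\quad(j\ge2).
\]
The $i$th conflict edge has an endpoint whose receiver hears both endpoints. Let $\eta_i,\eta_i'$ be the two coefficients at that receiver, in the copy assigned to that edge. Define
\[
Z_\checkmark=\big(\lfloor\beta_{i,1}U_{i,0}+c_{i,\ell_i}U_{i,\ell_i}\rfloor\big)_{i\in[m]},\qquad
Z_\times=\big(\lfloor\eta_iU_{i,\ell_i}+\eta_i'U_{i+1,0}\rfloor\big)_{i\in[m]} .
\]

\subsection{Bounding $H(Z_\times|\G^*)-H(Z_\checkmark|\G^*)$ from below}
Since every $\ell_i\ge1$, the $m$ components of $Z_\times$ involve disjoint sets of variables. They are independent given $\G^*$, so (\ref{eq:conf}) gives
\begin{equation}\label{eq:cross}
H(Z_\times|\G^*)\ge nT\sum_i\big(R_{k_{i,0}}+R_{k_{i,\ell_i}}\big)-O(n).
\end{equation}

For $Z_\checkmark$ we use the entropy form of Ruzsa's triangle inequality \cite{Tao}. Fix a leg and drop the index $i$. Put
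\[
E_j=\lfloor\beta_1U_0+c_jU_j\rfloor,\qquad E'_j=\lfloor\beta_jU_{j-1}+\beta_j'U_j\rfloor .
\]
For $j\ge2$, the entries of $E_j-E_{j-1}+(c_{j-1}/\beta_j)E'_j$ are bounded. With all entropies conditioned on $\G^*$, it follows that
\begin{align*}
H(E_{j-1})+H(E_j')&\ge H(E_j,E_{j-1})-O(n)\\
&\ge H(E_j)+H(E_{j-1}|U_0,U_j)-O(n)\\
&\ge H(E_j)+H(U_{j-1})-O(n).
\end{align*}
Start from $E_1=E_1'$, iterate, and apply (\ref{eq:single}) and (\ref{eq:align}). Summing over the legs gives
\begin{equation}\label{eq:check}
H(Z_\checkmark|\G^*)\le nT\sum_i\Big(\sum_{j=1}^{\ell_i}(L-R_{r_{i,j}})-\sum_{j=1}^{\ell_i-1}R_{k_{i,j}}\Big)+O(n).
\end{equation}

\subsection{Bounding $H(Z_\times|\G^*)-H(Z_\checkmark|\G^*)$ from above}
The upper bound is a case of the following inequality, which we prove in Section \ref{sec:ais}.

\begin{lemma}[Sum-set Inequality for Block Fading]\label{lem:sumset}
Fix positive integers $M,q,T,D$ and constants $\Delta,f>0$. Let $X=(X_{ij}[b])$, with $i\in[M]$, $j\in[q]$ and $b\in[n]$, be arbitrarily dependent random vectors in $\{0,\ldots,2^L-1\}^T$. Define
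\[
Z_\times[b]=\lfloor A[b]X[b]\rfloor\in\mathbb Z^D,\qquad
Z_\checkmark[b]=\Big(\Big\lfloor\sum_{j=1}^qg_{ij}[b]X_{ij}[b]\Big\rfloor\Big)_{i\in[M]} .
\]
Here each $A[b]$ is a deterministic $D\times MqT$ matrix with entries bounded by $1/\Delta$. The scalars $g=(g_{ij}[b])$ are independent of $X$ and satisfy $\Delta\le|g_{ij}[b]|\le1/\Delta$. Given the coefficients of all other blocks, $g[b]$ has a joint density at most $f$. Then
\[
H(Z_\times)-H(Z_\checkmark|g)\le n\Big[\big(D-\lceil D/q\rceil\big)L+o(L)\Big],
\]
where $o(L)$ depends only on $L$ and the fixed parameters.
\end{lemma}

Condition on all channel copies except those assigned to the first edges of the legs. Then $\eta_i,\eta_i'$ are deterministic. Also, $c_{i,\ell_i}[b]$ is $\beta'_{i,1}[b]$ times a known number that is bounded away from zero and infinity. So the pairs $(\beta_{i,1},c_{i,\ell_i})$ satisfy the hypothesis on $g$. Apply the lemma with $M=m$, $q=2$ and $D=mT$, and average over the conditioning. Because $mT$ is odd,
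\begin{equation}\label{eq:upper}
H(Z_\times|\G^*)-H(Z_\checkmark|\G^*)\le n\Big[\frac{mT-1}2L+o(L)\Big].
\end{equation}
Combine (\ref{eq:cross}), (\ref{eq:check}) and (\ref{eq:upper}), divide by $nTL$, and let $P\to\infty$. The left side of (\ref{eq:region}) is then at most $\sum_i\ell_i+\frac{mT-1}{2T}=\frac\Lambda2-\frac1{2T}$. \qed

\section{Proof of Lemma \ref{lem:sumset}: Aligned Image Sets}\label{sec:ais}
Sections \ref{sec:levels}--\ref{sec:size} treat a single block with uniformly distributed coefficients. Sections \ref{sec:one} and \ref{sec:many} reduce the lemma to that case.

\subsection{Power Levels and Information Densities}\label{sec:levels}
Fix $q$ and $N$. Let $X=(X_1,\ldots,X_q)$ have an arbitrary distribution, with $X_j\in\{0,\ldots,2^L-1\}^N$. Let $\gamma$ be uniform on $[1,2]^q$ and let $\pi$ be uniform on $[0,1]^N$, with $X,\gamma,\pi$ independent. For each integer \emph{level} $0\le u\le L$, define
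\begin{align*}
X^u&=2^u\lfloor2^{-u}X\rfloor,&Y^u&=\Big\lfloor2^{-u}\sum_j\gamma_jX_j^u\Big\rfloor,\\
V^u&=\big(\lfloor2^{-u}\langle\pi,X_j^u\rangle\rfloor\big)_{j\in[q]},&F^u&=\Big\lfloor\sum_j\gamma_jV^u_j\Big\rfloor .
\end{align*}
Thus $X^0=X$, $X^L=0$, and $X^u$ determines $X^v$ for $v\ge u$. The vector $V^u$ holds one random coordinate of each input, and $F^u=\langle\pi,Y^u\rangle+O(1)$ is essentially the same coordinate of the output.

For discrete $A$, let $\info(A|C)=-\log\Prob(A|C)\ge0$, evaluated at the realized values. We work with these random variables because the best levels will depend on the realization. This style of argument is familiar from Kolmogorov complexity proofs in fractal geometry, such as \cite{LS}.

Write $\xi\preceq\zeta$ if, for every $\epsilon>0$, there is $c>0$ such that $\Prob(\xi>\zeta+\epsilon L)\le2^{-cL}$ for all large $L$, \emph{uniformly in the distribution of $X$ and in the levels involved}. By Markov's inequality, this holds whenever $\E\,2^{\xi-\zeta}\le L^{O(1)}$. A bounded number of such relations may be added or chained. By the union bound, each holds simultaneously for all choices of its levels. We use four facts.
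\begin{enumerate}
\item[(I1)] $\info(A,B|C)=\info(A|C)+\info(B|A,C)$.
\item[(I2)] $\info(A|B,C)\preceq\info(A|C)$, because $\E[\Prob(A|C)/\Prob(A|B,C)]\le1$.
\item[(I3)] If $A$ has at most $\nu$ possible values given $C$, then $\E\,2^{\info(A|C)}\le\nu$, so $\info(A|C)\preceq\log\nu$.
\item[(I4)] If $B'$ has $O(1)$ possible values given $(B,C)$, then $\info(A|B,C)\preceq\info(A|B',C)$. This follows by expanding $\info(A,B'|B,C)$ with (I1) and applying (I2) and (I3).
\end{enumerate}
For $u\le v$, set
\[
p(u,v)=\info(X^u|X^v),\qquad\mu(u,v)=\info(X^u|X^v,Y^u,\gamma).
\]
The quantity $\mu(u,v)$ plays the role of the logarithmic size of the aligned image set between the two levels. For $u\le\lambda\le v$,
\begin{equation}\label{eq:subadd}
p(u,v)=p(u,\lambda)+p(\lambda,v),\qquad\mu(u,v)\preceq\mu(u,\lambda)+\mu(\lambda,v).
\end{equation}
The first relation is (I1). The second follows from (I1) and (I4), since $Y^\lambda$ has $O(1)$ possible values given $(Y^u,\gamma)$.

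\subsection{Bounding the Probability of Alignment}
The next lemma is the basic computation of \cite{AIS}, in a form close to Kaufman's proof of the projection theorem \cite{Kaufman}.

\begin{lemma}\label{lem:collide}
Let $\Psi$ be either $Y^u$ or $F^u$, and let $v\ge u$. Then
\[
\min_{u\le\lambda\le v}\big[p(\lambda,v)+\lambda-u\big]\preceq\info(\Psi|X^v,\gamma,\pi).
\]
\end{lemma}
\begin{proof}
Let $x\ne x'$ be two values of $X^u$, and let $\delta=\|x-x'\|_\infty$. We first show that, over the choice of $(\gamma,\pi)$,
\begin{equation}\label{eq:collide}
\Prob\big(\Psi(x)=\Psi(x')\big)=O(L\,2^u/\delta).
\end{equation}
Choose $t\in[N]$ such that $|x_{j,t}-x'_{j,t}|=\delta$ for some $j$. The variable $\xi=\sum_j\gamma_j(x_{j,t}-x'_{j,t})$ has density at most $1/\delta$, and $|\xi|\le2q\delta$. Equal values of $Y^u$ require $|\xi|<2^u$, which proves (\ref{eq:collide}) for $Y^u$. Equal values of $F^u$ require $|\langle\pi,\sum_j\gamma_j(x_j-x_j')\rangle|\le(2q+1)2^u$. Given $\gamma$, integration over $\pi_t$ bounds the probability of this event by $\min\{1,O(2^u/|\xi|)\}$. Integrating over $\xi$ gives (\ref{eq:collide}).

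The values of $X^\lambda$ index cubes of side $2^\lambda$. Let $\mathcal B_\lambda(X)$ be the union of the cube containing $X$ and its neighbors, at most $3^{qN}$ cubes in all. Group the values $x'$ by the least $\lambda\ge u$ with $\|X^u-x'\|_\infty\le2^\lambda$. Then (\ref{eq:collide}) gives
\[
\E\big[2^{-\info(\Psi|X^v,\gamma,\pi)}\,\big|\,X\big]\le O(L)\sum_{\lambda=u}^v2^{u-\lambda}\,\Prob\big(\mathcal B_\lambda(X)\,\big|\,X^v\big).
\]
Let $\kappa$ be the minimum in the statement. It is a function of $X$, and $2^{\kappa+u-\lambda}\le1/\Prob(X^\lambda|X^v)$. Each cube lies in at most $3^{qN}$ of the neighborhoods, so $\E[\Prob(\mathcal B_\lambda(X)|X^v)/\Prob(X^\lambda|X^v)]\le3^{qN}$. Hence $\E\,2^{\kappa-\info(\Psi|X^v,\gamma,\pi)}=O(L^2)$.
\end{proof}

\subsection{Bounding the Size of the Aligned Image Set}\label{sec:size}
\begin{lemma}\label{lem:core}
For every fixed integer $a\ge0$ and all levels $u\le v$,
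\begin{equation}\label{eq:core}
\mu(u,v)\preceq(q-1)a(v-u)+\max_{u\le\lambda\le v}\big[p(u,\lambda)-(qa+1)(\lambda-u)\big].
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $a$. Since $Y^u$ is a function of $(X^u,\gamma)$, we have $\mu(u,v)=p(u,v)-\info(Y^u|X^v,\gamma)$. So the case $a=0$ follows from Lemma \ref{lem:collide} and (\ref{eq:subadd}). Now let $a\ge1$.

\medskip\noindent\emph{Step 1: Reveal one random coordinate.} Conditioning on the independent variable $\pi$ does not change $\mu$. By (I1),
\begin{equation}\label{eq:two}
\mu(u,v)=\info(V^u|X^v,Y^u,\gamma,\pi)+\info(X^u|X^v,Y^u,\gamma,V^u,\pi).
\end{equation}
Given $(V^u,\pi)$, the vector $\gamma$ is still uniform and independent of $X$. We may therefore apply the induction hypothesis to the conditional distribution of $X$. It bounds the second term of (\ref{eq:two}), in the sense of $\preceq$, by
\[
(q-1)(a-1)(v-u)+\max_{u\le\lambda\le v}\phi(u,\lambda),
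\]
where
\[
\phi(u,\lambda)=\info(X^u|X^\lambda,V^u,\pi)-\big(q(a-1)+1\big)(\lambda-u).
\]
By (I4), the first term of (\ref{eq:two}) is $\preceq\info(V^u|X^v,F^u,\gamma,\pi)$. We bound this in two ways.

\medskip\noindent\emph{Step 2: A bound for every interval.} Given $(X^v,\pi)$, each entry of $V^u$ has $O(2^{v-u})$ possible values. Given $F^u$, $\gamma$ and $q-1$ of the entries, the last entry has $O(1)$ possible values. By (I3),
\begin{equation}\label{eq:A}
\mu(u,v)\preceq(q-1)a(v-u)+\max_{u\le\lambda\le v}\phi(u,\lambda).
\end{equation}

\medskip\noindent\emph{Step 3: A bound when $\phi(u,\cdot)$ attains its maximum over $[u,v]$ at $v$.} On this event, for $u\le\lambda\le v$, (I1) and (I2) give
\[
0\le\phi(u,v)-\phi(u,\lambda)=\info(X^\lambda|X^v,V^u,\pi)-\big(q(a-1)+1\big)(v-\lambda)\preceq p(\lambda,v)-(v-\lambda).
\]
Lemma \ref{lem:collide} then gives $v-u\preceq\info(F^u|X^v,\gamma,\pi)$. Since $F^u$ is a function of $(V^u,\gamma)$,
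\[
\info(V^u|X^v,F^u,\gamma,\pi)=\info(V^u|X^v,\pi)-\info(F^u|X^v,\gamma,\pi)\preceq\info(V^u|X^v,\pi)-(v-u).
\]
By (I1) again,
\[
\info(V^u|X^v,\pi)+\phi(u,v)=p(u,v)-\big(q(a-1)+1\big)(v-u).
\]
Substitute into (\ref{eq:two}), and note that $1+\big(q(a-1)+1\big)-(q-1)(a-1)=a+1$. On this event, we obtain
\begin{equation}\label{eq:B}
\mu(u,v)\preceq p(u,v)-(a+1)(v-u).
\end{equation}

\medskip\noindent\emph{Step 4: Choose the levels.} By (I3) we also have $\phi(u,\lambda)\preceq qN(\lambda-u)$. Fix $\epsilon\in(0,1)$. Outside an event of probability $2^{-cL}$, this relation and (\ref{eq:subadd}), (\ref{eq:A}), (\ref{eq:B}) hold at all levels with error at most $\epsilon^2L$. Fix a realization outside that event.

Start with $\lambda_0=u$. Given $\lambda_i$, let $w$ maximize $\phi(\lambda_i,\cdot)$ over $[\lambda_i,v]$. If $w-\lambda_i\ge\epsilon L$, put $\lambda_{i+1}=w$ and continue. Otherwise stop and put $\lambda^*=\lambda_i$. There are at most $1/\epsilon$ steps, and (\ref{eq:B}) applies to each interval $[\lambda_i,\lambda_{i+1}]$. The stopping rule ensures that $\phi(\lambda^*,\cdot)\le(qN+1)\epsilon L$ on $[\lambda^*,v]$, and we apply (\ref{eq:A}) to this last interval. By (\ref{eq:subadd}),
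\begin{align*}
\mu(u,v)&\le p(u,\lambda^*)-(a+1)(\lambda^*-u)+(q-1)a(v-\lambda^*)+O(\epsilon L)\\
&=(q-1)a(v-u)+p(u,\lambda^*)-(qa+1)(\lambda^*-u)+O(\epsilon L).
\end{align*}
Since $\epsilon$ is arbitrary, (\ref{eq:core}) follows.
\end{proof}

We need one consequence. Put $D^*=D-\lceil D/q\rceil$, and suppose that
\begin{equation}\label{eq:sparse}
\mbox{every cube of side $2^\lambda\ge1$ contains $O(2^{D\lambda})$ points of the support of $X$.}
\end{equation}
Then $p(0,\lambda)\preceq D\lambda$ by (I3). Take $a=\lceil D/q\rceil-1$, so that $qa+1\le D$. Lemma \ref{lem:core} gives
\[
\mu(0,L)\preceq(q-1)aL+(D-qa-1)L=D^*L .
\]
Also $\E\,2^{\mu(0,L)}\le2^{qNL}$, so $\E\,\mu(0,L)^2=O(L^2)$. Together these give $\E(\mu(0,L)-D^*L)^+=o(L)$. Write $H_\gamma$ for entropy at a fixed value of $\gamma$. Since $H_\gamma(X|Y^0)=\E[\mu(0,L)|\gamma]$, Jensen's inequality yields
\begin{equation}\label{eq:conseq}
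\E_\gamma\big(H_\gamma(X|Y^0)-D^*L\big)^+=o(L),
\end{equation}
uniformly over the distributions that satisfy (\ref{eq:sparse}) with a given constant.

\subsection{One Block}\label{sec:one}
We now prove Lemma \ref{lem:sumset} for $n=1$, beginning with the functional dependence step of \cite{AIS}. Generate $X$ from $Z_\times$ by a random lookup table that is independent of $(Z_\times,g)$. Conditioning on the table leaves $H(Z_\times)$ unchanged and cannot increase $H(Z_\checkmark|g)$. So we may assume that $X$ and $Z_\times$ determine each other. Then
\[
H(Z_\times)-H(Z_\checkmark|g)=\E\,\Phi(g),\qquad\mbox{where }\Phi(g)=H_g(X|Z_\checkmark).
\]
On a cube of side $2^\lambda$, each of the $D$ entries of $Z_\times$ takes $O(2^\lambda)$ values. Hence $X$ satisfies (\ref{eq:sparse}).

Let $\Omega=\{\Delta\le|g_{ij}|\le1/\Delta\}$ and $\Omega'=\{\Delta/2\le|s_{ij}|\le1/\Delta\}$. For $\gamma\in[1,2]^q$, substitute $g_{ij}=s_{ij}\gamma_j$, written $g=s\gamma$. The Jacobian is at most $2^{Mq}$. Averaging over $\gamma$ gives
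\begin{equation}\label{eq:dom}
\E\,\Phi(g)-D^*L\le f\int_\Omega\big(\Phi(g)-D^*L\big)^+dg\le2^{Mq}f\int_{\Omega'}\E_\gamma\big(\Phi(s\gamma)-D^*L\big)^+ds .
\end{equation}
Fix $s\in\Omega'$, and let $X_j'=(\lfloor s_{ij}X_{ij}\rfloor)_{i\in[M]}\in\mathbb Z^{MT}$. After a constant shift, the entries of $X'$ lie in $\{0,\ldots,2^{L'}-1\}$ with $L'=L+O(1)$. The vector $X'$ also satisfies (\ref{eq:sparse}). Let $Y^0$ be the output formed from $X'$ as in Section \ref{sec:levels}, with $N=MT$. Given $X'$, there are $O(1)$ possible values of $X$. Given $(Z_\checkmark,\gamma)$, there are $O(1)$ possible values of $Y^0$. Therefore
\[
\Phi(s\gamma)\le H_\gamma(X'|Y^0)+O(1).
\]
By (\ref{eq:conseq}), the last integrand in (\ref{eq:dom}) is $o(L)$, uniformly in $s$. This proves the case $n=1$.

\subsection{Many Blocks}\label{sec:many}
Let $J_b=(Z_\times[1],\ldots,Z_\times[b-1],Z_\checkmark[b+1],\ldots,Z_\checkmark[n])$. Telescoping, as in the sum identity of Csisz\'ar and K\"orner \cite{CK}, gives
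\[
H(Z_\times)-H(Z_\checkmark|g)=\sum_{b=1}^n\Big(H(Z_\times[b]\,|\,J_b,g)-H(Z_\checkmark[b]\,|\,J_b,g)\Big).
\]
The variable $J_b$ is a function of $X$ and the coefficients outside block $b$. Given $J_b$ and those coefficients, $g[b]$ is independent of $X[b]$ and has density at most $f$. The one block bound holds for every input distribution, so it applies to each summand. \qed

\section{Proof of Theorem \ref{thm:div}}\label{sec:div}
\subsection{Equivalent Links}
When the links are equivalent, $h_k(S)$ does not depend on $k$. Denote it by $\psi(S)$, and define it for every $S$ by giving each transmitter an independent copy of the link process.

Up to $O(n)$, the increment $\psi(S\cup\{k\})-\psi(S)$ is the mutual information between $\bar X_k$ and the quantized sum, given the coefficients. It decreases as $S$ grows, so $\psi$ is monotone and submodular up to $O(n)$. For distinct $i,j,k$, this gives
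\[
\psi(\{i,k\})\le\psi(\{i,j\})+\psi(\{j,k\})-\psi(\{j\})+O(n).
\]
If two conflicting messages are joined by an alignment path of length $l$, then (\ref{eq:single})--(\ref{eq:align}) give $2\alpha_T\le l(1-\alpha_T)-(l-1)\alpha_T$. This is the bound $\alpha_T\le l/(2l+1)$ of \cite{TIM}, and it completes the proof of Corollary \ref{cor:half}.

\subsection{The Network $\mathcal N_q$ and the Converse}
There is a main user $(i,e)$ for each ordered pair of distinct $i,e\in[q+1]$. The main users are partitioned in two ways, into \emph{groups} $\mathcal S_i=\{(i,e):e\ne i\}$ and into \emph{cliques} $\mathcal C_e=\{(i,e):i\ne e\}$. Each group and each clique has $q$ members. Group $i$ also comes with a set $\mathcal H_i$ of $q-1$ further users, called helpers. A receiver in $\mathcal C_e$ hears exactly the transmitters in $\mathcal C_e$. A receiver in $\mathcal H_i$ hears exactly those in $\mathcal H_i\cup\mathcal S_i$.

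Apply (\ref{eq:fano}) to the members of $\mathcal C_e$, adding them to $S=\emptyset$ one at a time. Do the same for $\mathcal H_i$, starting from $S=\mathcal S_i$. The sums telescope to
\[
nT\sum_{k\in\mathcal C_e}R_k\le\psi(\mathcal C_e)+O(n),\qquad nT\sum_{k\in\mathcal H_i}R_k\le nTL-\psi(\mathcal S_i)+O(n).
\]
Let $Z_\checkmark$ list the quantized sums over the groups. Let $Z_\times$ list those over the cliques, formed with independent coefficients on which we condition. The cliques are disjoint, and so are the groups. Lemma \ref{lem:sumset}, with $M=q+1$ and $D=(q+1)T$, therefore gives
\[
\sum_e\psi(\mathcal C_e)-\sum_i\psi(\mathcal S_i)\le n\Big[\big(qT-\lceil T/q\rceil\big)L+o(L)\Big].
\]
Adding these inequalities gives $T\sum_kd_k\le(2q+1)T-\lceil T/q\rceil$, the converse part of (\ref{eq:sum}). The right side of (\ref{eq:sum}) is at most $2q+1-1/q=(q+1)(2q-1)/q$, with equality only if $q$ divides $T$. Hence $\alpha_T\le1/q$, and the inequality is strict unless $q$ divides $T$.

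\subsection{Achievability}
Write $T=q\kappa+r$ with $1\le r\le q$, so that $\lceil T/q\rceil=\kappa+1$. Call $r+1$ of the groups large. Give each large group $\kappa+1$ vectors in $\mathbb R^T$, and each other group $\kappa$ vectors. This uses $T+\lceil T/q\rceil$ vectors, which we choose so that any $T$ of them are independent.

Each clique meets at least $r$ large groups. Let $r$ of its members from large groups send $\kappa+1$ symbols, and let its other members send $\kappa$ symbols. Each member uses vectors of its own group. A receiver in the clique sees $T$ independent vectors and resolves all of them.

The coefficients are constant within a block, so the interference from $\mathcal S_i$ stays in the span of that group's vectors. The helpers in $\mathcal H_i$ divide among themselves a basis of a complementary subspace. The total number of symbols per block is
\[
(q+1)T+(q+1)T-\big(T+\lceil T/q\rceil\big),
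\]
which gives (\ref{eq:sum}). If $q$ divides $T$, then all groups are large, and every user can send $T/q$ symbols. \qed

\section{Conclusion}
The odd cycle bound holds at every odd coherence time, with a gap proportional to $1/T$ and an optimal constant. The sum-set inequality behind it also shows that, for equivalent links, one coherence time dominates another exactly when it is a multiple of it. Two questions are left open. We do not know whether the right inequality in (\ref{eq:gap}) is an equality for every network. We also do not know whether Theorem \ref{thm:div} holds without equivalent links.

\appendix
\section{Linear Schemes under Bounded Density Fading}\label{app:linear}
Our schemes send $e_k$ symbols for user $k$ along fixed vectors, over a frame with a fixed number of blocks. For almost all coefficients, the desired vectors are independent modulo the interference. We check that this gives $e_k$ DoF per frame, even if the fading is not ergodic.

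With Gaussian symbols and zero forcing, the mutual information in a frame is at least $\frac{e_k}2\log P+\log|\varphi_k|-O(1)$. Here $\varphi_k$ is a nonzero polynomial in the coefficients, namely a maximal minor formed from the desired vectors and a basis of the interference. For small $\theta>0$, the function $|\varphi_k|^{-\theta}$ is integrable on bounded sets. By the bounded density assumption, its product over $n$ frames has expectation at most $2^{O(n)}$. So the sum of $\log|\varphi_k|$ over the frames is at least $-O(n)$ with probability tending to one. Random coding then achieves $\frac{e_k}2\log P-O(1)$ bits per frame.

\section{Proof of Theorem \ref{thm:tight}}\label{app:tight}
\paragraph{The network.} For each $i\in[m]$, take a path of users $(i,0),(i,1),\ldots$ with $\max(l_i',1)$ edges. For each edge, add a helper user whose receiver hears the two endpoints. Receiver $(i+1,0)$ hears Transmitter $(i,l_i')$. There are no other cross links.

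The paths are the alignment sets with at least two messages, and they form an $m$-cycle in $\mathbb G_r$ with the required completion. There are no internal conflicts. Put $\ell_i=l_i'$ if $l_i'\ge1$, and $\ell_i=2$ otherwise. Then $\Lambda=m+2\sum_i\ell_i$ agrees with (\ref{eq:weight}).

By Corollary \ref{cor:gap}, it suffices to show that $\alpha_1\ge\rho/\Lambda$, where $\rho=(\Lambda-1)/2$. As in \cite{Gou,NEA}, the scheme combines sparse and generic beamforming vectors.

\paragraph{The signal spaces.} Index $\Lambda$ channel uses by $\mathbb Z_\Lambda$, with standard basis vectors $\mathbf e_s$. Let $I(s)=\{s,\ldots,s+\rho-1\}$, and let $\mathbb R^I$ denote the vectors supported on $I$. Set $s_1=0$ and $s_{i+1}=s_i+\ell_i+\rho+1$. This is consistent around the cycle, because $m$ is odd and
\[
\sum_i(\ell_i+\rho+1)=\frac{\Lambda-m}2+\frac{m(\Lambda+1)}2=\frac{m+1}2\,\Lambda\equiv0\pmod\Lambda .
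\]
If $l_i'\ge1$, user $(i,j)$ transmits in $\mathbb R^{I(s_i+j)}$. If $l_i'=0$, write $s=s_i$. Then user $(i,1)$ transmits in $\mathbb R^{I(s+1)}$, and user $(i,0)$ transmits in
\[
\mathrm{span}\{\mathbf e_{s+2},\ldots,\mathbf e_{s+\rho-1},\ \mathbf e_{s+1}+\mathbf e_{s+\rho},\ \mathbf e_s+\mathbf e_{s+\rho+1}\}.
\]
In both cases, the space of $(i,0)$ projects bijectively onto $\mathbb R^{I(s_i)}$, and the space of $(i,l_i')$ projects bijectively onto $\mathbb R^{I(s_i+\ell_i)}$. Each helper uses the columns of a $\Lambda\times\rho$ matrix whose $\rho\times\rho$ minors are all nonzero. Every user thus sends $\rho$ symbols.

\paragraph{Decoding.} At each receiver, decodability is the nonvanishing of a polynomial in the coefficients. It is enough to exhibit one real point at which the polynomial is nonzero.

At Receiver $(i+1,0)$, the intervals $I(s_{i+1})$ and $I(s_i+\ell_i)$ are disjoint. Set the direct coefficients to the indicator of the first interval, and the cross coefficients to the indicator of the second. The $2\rho$ received vectors are then independent.

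At a helper, the interference has dimension at most $\rho+1$ for all coefficients. If $l_i'\ge1$, it is supported on two intervals that differ by a shift of one. If $l_i'=0$, only the vector $\mathbf e_s+\mathbf e_{s+\rho+1}$ lies outside $\mathbb R^{I(s+1)}$. Since $\Lambda=2\rho+1$, there is a set $J$ of $\rho$ coordinates such that $\mathbb R^J$ meets the interference only in zero. Setting the direct coefficients to the indicator of $J$ makes the desired space equal to $\mathbb R^J$.

All other receivers are free of interference. By Appendix \ref{app:linear}, $\alpha_1\ge\rho/\Lambda=\frac12(1-\frac1\Lambda)$. \qed

\end{document}
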